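\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The twisted mean square of Dirichlet $L$-functions]{The twisted mean square of Dirichlet $L$-functions, by reciprocity and the classical large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Balasubramanian, Conrey, and Heath-Brown \cite{BCH} found an asymptotic formula for
$$
\int_0^T |\zeta(\tfrac12+it)|^2\,\Big|\sum_{h\le T^{\vartheta}}\frac{\lambda_h}{h^{1/2+it}}\Big|^2\,dt,
$$
valid for arbitrary coefficients $\lambda_h\ll h^\epsilon$ when $\vartheta<1/2$, and they predicted that it persists for all $\vartheta<1$. The Lindel\"of hypothesis would follow. Only short steps beyond $1/2$ have been taken, both here and for Dirichlet $L$-functions to a single modulus (see for example \cite{BCR, BPRZ}). With an additional average over the modulus, however, Conrey, Iwaniec, and Soundararajan \cite{CIS} reached the whole range $\vartheta<1$. The purpose of this paper is to give a short proof of their theorem.

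To state it, let $\chi$ be an even primitive character modulo $q>1$, with Gauss sum $\tau(\chi)$. The function
$$
\Lambda(\tfrac12+s,\chi)=\Big(\frac q\pi\Big)^{s/2}\Gamma\Big(\frac14+\frac s2\Big)L(\tfrac12+s,\chi)
$$
is entire, decays rapidly in vertical strips, and obeys
\begin{equation}\label{fe}
\Lambda(\tfrac12+s,\chi)=\frac{\tau(\chi)}{\sqrt q}\,\Lambda(\tfrac12-s,\overline\chi).
\end{equation}
We mark sums over even primitive characters with $\flat$, and write $\phi^\flat(q)$ for the number of such characters. Fix a function $W$ of bounded variation, supported in $[1,2]$. The object of study is
$$
\Delta_{\alpha,\beta}(h,k)=\sum_q W\Big(\frac qQ\Big)\sideset{}{^\flat}\sum_{\chi\bmod q}\Lambda(\tfrac12+\alpha,\chi)\Lambda(\tfrac12+\beta,\overline\chi)\chi(h)\overline\chi(k).
$$
Put $\zeta_q(s)=\zeta(s)\prod_{p\mid q}(1-p^{-s})$, $\Gamma_{\alpha,\beta}=\Gamma(\frac14+\frac\alpha2)\Gamma(\frac14+\frac\beta2)$, and
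$$
Z_{\alpha,\beta}=Z_{\alpha,\beta}(h,k;q)=\Big(\frac q\pi\Big)^{\frac{\alpha+\beta}2}\frac{(h,k)^{1+\alpha+\beta}}{h^{\frac12+\beta}k^{\frac12+\alpha}}\,\zeta_q(1+\alpha+\beta).
$$

\begin{theorem}[Conrey, Iwaniec, and Soundararajan]\label{thm}
For large $Q$, and complex $\alpha,\beta\ll1/\log Q$, define $\mathcal E_{h,k}$ by
$$
\Delta_{\alpha,\beta}(h,k)=\sum_{(q,hk)=1}W\Big(\frac qQ\Big)\phi^\flat(q)\big(\Gamma_{\alpha,\beta}Z_{\alpha,\beta}+\Gamma_{-\beta,-\alpha}Z_{-\beta,-\alpha}\big)+\mathcal E_{h,k},
$$
taking a limit if $\alpha+\beta=0$. Then for $\vartheta<1$, and uniformly for complex numbers $\lambda_h\ll h^\epsilon$,
$$
\sum_{h,k\le Q^\vartheta}\frac{\lambda_h\overline{\lambda_k}}{\sqrt{hk}}\,\mathcal E_{h,k}\ll Q^{2-(1-\vartheta)/2+\epsilon}.
$$
\end{theorem}

This is Theorem 1 of \cite{CIS}, except that $W$ is required there to be smooth. Our argument also allows a sharp cutoff in $q$.

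The proof in \cite{CIS} uses the asymptotic large sieve \cite{ALS}, as does the recent work of Conrey, Kwan, Lin, and Turnage-Butterbaugh \cite{CKLT} on twists of cusp forms. In that method one switches to the complementary divisor in a congruence, and detects the new congruence with characters. The errors in \cite{CIS} are then estimated with the fourth moment of $L$-functions and the hybrid large sieve. Two large terms must be shown to cancel, and the main term is assembled from diagonal and off-diagonal pieces by matching Euler products. None of these steps occurs below. Beyond standard facts about characters and the functions $L$ and $\Gamma$, we quote only the classical large sieve inequality for trigonometric polynomials.

Here is the idea, with primitivity and coprimality ignored. Applying \eqref{fe} to just one of the two $L$-functions produces a Gauss sum. Summing over $\chi$ then leads to sums of $e(m\overline k/q)$ over $m$ up to about $kq$, where $e(x)=e^{2\pi ix}$ and $h$ has been absorbed into $m$. By reciprocity,
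$$
e\Big(\frac{m\overline k}q\Big)=e\Big(-\frac{m\overline q}k\Big)e\Big(\frac m{kq}\Big).
$$
The last factor hardly oscillates. The one before it depends only on $q$ modulo $k$, and since $k$ is smaller than $Q$ we may replace it by its mean over the reduced classes. This gives the main term, one modulus at a time. The error comes from the $O(1)$ in counting $q$ in each class. It is weighted by an exponential sum in $m$ at the fractions $a/k$, which is just what the large sieve controls.

The opening moves are known. Reciprocity for the twisted second moment was discovered by Conrey \cite{Con}, and developed by Young \cite{You} and Bettin \cite{Bet}. Closest to us is Khan \cite[\S2]{Kha}, who sketches its derivation for prime moduli from the functional equation, the Gauss sum, and the identity just displayed. Our main term arises in the same way as in the treatment of the untwisted moment by Bainbridge, Khan, and Tang \cite{BKT}. The average of Gauss sums in Lemma \ref{gauss} is familiar from work on non-vanishing \cite{IS}, where Pratt \cite{Pra} has combined it with an average over $q$. From \cite{CIS} we keep the device of separating small and large values of the variable $c$ that accounts for primitivity. What appears to be new is that, after reciprocity, elementary counting and the additive large sieve give the full theorem.

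\section{Preliminary transformations}

\noindent The small positive number $\epsilon$ need not be the same at each occurrence, and $Q$ is large in terms of it. We always have $h,k\le Q$. A star restricts a sum to primitive characters or to reduced residues, and $\phi^*(q)$ is the number of primitive characters modulo $q$. In a fraction $\overline a/d$, the bar denotes the inverse modulo $d$.

Define
$$
\sigma_{\alpha,\beta}(n)=\sum_{n_1n_2=n}n_1^{-\alpha}n_2^{\beta},\qquad
V_{\alpha,\beta}(x)=\frac1{2\pi i}\int_{(1)}\Gamma\Big(\frac14+\frac{s+\alpha}2\Big)\Gamma\Big(\frac14+\frac{s-\beta}2\Big)(\pi x)^{-s}\frac{ds}s .
$$
We usually write just $\sigma$ and $V$. Both are unchanged by $(\alpha,\beta)\mapsto(-\beta,-\alpha)$, and $\sigma(n)\ll n^\epsilon$. Shifting the contour to $\re s=A$ for $x\ge1$, and to $\re s=-1/4$ for $x<1$, gives
\begin{equation}\label{Vdecay}
x^jV^{(j)}(x)\ll_{j,A}(1+x)^{-A}\qquad(j\ge0,\ A>0).
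\end{equation}
The same bounds therefore hold for $V(x)e(\pm x)$ and $V(x)\cos2\pi x$. If $F$ is $V$ or one of these functions, then integration by parts shows that its Mellin transform, which is holomorphic in $\re s>0$, satisfies
\begin{equation}\label{mellin}
\widetilde F(s)=\int_0^\infty F(x)x^{s-1}\,dx\ll_{\epsilon,A}(1+|s|)^{-A}\qquad(\epsilon\le\re s\le1).
\end{equation}

In the following expansion, the length of the sum is adapted to the ratio $k/h$.

\begin{lemma}\label{afe}
For even primitive $\chi$ modulo $q>1$ we have
$$
\Lambda(\tfrac12+\alpha,\chi)\Lambda(\tfrac12+\beta,\overline\chi)\chi(h)\overline\chi(k)=Y_{\alpha,\beta}(h,k;\chi)+Y_{\beta,\alpha}(k,h;\overline\chi),
$$
where
$$
Y_{\alpha,\beta}(h,k;\chi)=\frac{\tau(\overline\chi)}{\sqrt q}\Big(\frac q\pi\Big)^{\frac{\alpha-\beta}2}\sum_{n\ge1}\frac{\sigma_{\alpha,\beta}(n)}{\sqrt n}\chi(nh)\overline\chi(k)V_{\alpha,\beta}\Big(\frac{nh}{kq}\Big).
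$$
\end{lemma}

\begin{proof}
Let $f(s)=\Lambda(\frac12+\alpha+s,\chi)\Lambda(\frac12+\beta-s,\overline\chi)\chi(h)\overline\chi(k)(k/h)^s$. By Cauchy's theorem,
$$
f(0)=\frac1{2\pi i}\int_{(1)}f(s)\frac{ds}s+\frac1{2\pi i}\int_{(1)}f(-s)\frac{ds}s .
$$
By \eqref{fe}, the second $\Lambda$ in $f(s)$ equals $\tau(\overline\chi)q^{-1/2}\Lambda(\frac12-\beta+s,\chi)$. Both $L$-series now converge absolutely on $\re s=1$, and termwise integration shows that the first term is $Y_{\alpha,\beta}(h,k;\chi)$. The second follows by symmetry, since replacing $(\alpha,\beta,h,k,\chi)$ by $(\beta,\alpha,k,h,\overline\chi)$ turns $f(s)$ into $f(-s)$.
\end{proof}

\begin{lemma}\label{gauss}
If $(n,q)=1$, then
$$
\sideset{}{^\flat}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(n)=\sum_{\substack{cd=q\\(c,d)=1}}\mu^2(c)\phi(d)\cos\Big(\frac{2\pi n\overline c}d\Big).
$$
\end{lemma}

\begin{proof}
Orthogonality and M\"obius inversion give
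\begin{equation}\label{orth}
\sideset{}{^*}\sum_{\chi\bmod q}\chi(a)=\sum_{\substack{cd=q\\ d\mid a-1}}\mu(c)\phi(d)\qquad\text{for }(a,q)=1.
\end{equation}
Since $\tau(\overline\chi)\chi(n)=\sum_{a\bmod q}\overline\chi(a)e(an/q)$, it follows that
$$
\sideset{}{^*}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(n)=\sum_{cd=q}\mu(c)\phi(d)\sideset{}{^*}\sum_{\substack{a\bmod q\\ d\mid a-1}}e\Big(\frac{an}q\Big).
$$
If a prime $p$ divides $(c,d)$, then $a\mapsto a+q/p$ permutes the range of the inner sum and multiplies each term by $e(n/p)\ne1$, so that sum vanishes. If $(c,d)=1$, it equals $\mu(c)e(n\overline c/d)$ by the Chinese remainder theorem. Averaging the results for $n$ and $-n$ selects the even characters.
\end{proof}

For a rational number $x$ with reduced denominator $t$, put $\rho(x)=\mu(t)/\phi(t)$. This is a normalized Ramanujan sum: for all integers $m$ and $\ell\ge1$,
\begin{equation}\label{rho}
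\rho\Big(\frac m\ell\Big)=\frac1{\phi(\ell)}\ \sideset{}{^*}\sum_{a\bmod\ell}e\Big(\frac{am}\ell\Big)=\frac1{\phi(\ell)}\sum_{t\mid(m,\ell)}t\,\mu\Big(\frac\ell t\Big).
\end{equation}
For $(\ell,d)=1$ define
\begin{align}
E(m;\ell,d)&=e\Big(\frac{m\overline\ell}d\Big)-\rho\Big(\frac m\ell\Big)e\Big(\frac m{\ell d}\Big)\label{E1}\\
&=e\Big(\frac m{\ell d}\Big)\Big(e\Big(-\frac{m\overline d}\ell\Big)-\rho\Big(\frac m\ell\Big)\Big).\label{E2}
\end{align}
The two forms agree by the reciprocity law $\overline\ell/d+\overline d/\ell\equiv1/(\ell d)\bmod1$.

Suppose that $(mk,q)=1$, and apply Lemma \ref{gauss} with $n\equiv m\overline k\bmod q$. As $(c,mk)=1$, we have $\rho(m/(ck))=\rho(m/k)\mu(c)/\phi(c)$. Taking real parts in \eqref{E1},
$$
\cos\Big(\frac{2\pi m\overline{ck}}d\Big)=\frac{\mu(c)}{\phi(c)}\rho\Big(\frac mk\Big)\cos\Big(\frac{2\pi m}{kq}\Big)+\re E(m;ck,d).
$$
The first term is summed over $c$ and $d$ by the identity
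$$
\sum_{\substack{cd=q\\(c,d)=1}}\frac{\mu(c)}{\phi(c)}\phi(d)=\frac{q\phi^*(q)}{\phi(q)}.
$$
Indeed both sides are multiplicative, and they equal $p(p-2)/(p-1)$ at a prime $p$, and $\phi(p^j)$ at $p^j$ with $j\ge2$.

Thus, with $w(x)=W(x/Q)(x/\pi)^{(\alpha-\beta)/2}x^{-1/2}$, the two lemmas give the exact decomposition
\begin{equation}\label{dec}
\Delta_{\alpha,\beta}(h,k)=\mathcal M_{\alpha,\beta}(h,k)+\mathcal M_{\beta,\alpha}(k,h)+\mathcal R_{\alpha,\beta}(h,k)+\mathcal R_{\beta,\alpha}(k,h),
\end{equation}
where
\begin{align}
\mathcal M_{\alpha,\beta}(h,k)&=\sum_{(q,hk)=1}w(q)\frac{q\phi^*(q)}{\phi(q)}\sum_{(n,q)=1}\frac{\sigma(n)}{\sqrt n}\rho\Big(\frac{nh}k\Big)V\Big(\frac{nh}{kq}\Big)\cos\Big(\frac{2\pi nh}{kq}\Big),\label{M}\\
\mathcal R_{\alpha,\beta}(h,k)&=\sum_{\substack{(c,d)=1\\(cd,hk)=1}}\mu^2(c)\phi(d)w(cd)\sum_{(n,cd)=1}\frac{\sigma(n)}{\sqrt n}V\Big(\frac{nh}{ckd}\Big)\re E(nh;ck,d).\label{R}
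\end{align}
Section 3 evaluates $\mathcal M_{\alpha,\beta}$ by one contour shift, without using the average over $q$. Section 4 bounds $\mathcal R_{\alpha,\beta}$, using nothing about $\sigma(n)$ but its size. The results are combined in Section 5.

\section{The main terms $\mathcal M_{\alpha,\beta}(h,k)$}

\noindent Write $H=h/(h,k)$ and $K=k/(h,k)$, so that $\rho(nh/k)=\rho(n/K)$. We first identify the Dirichlet series behind \eqref{M}.

\begin{lemma}\label{series}
If $(K,q)=1$ and $\re u,\re v>1$, then
$$
\sum_{(n_1n_2,q)=1}\frac{\rho(n_1n_2/K)}{n_1^un_2^v}=\zeta_q(u)\zeta_q(v)P_K(u,v),
$$
where
$$
P_K(u,v)=\frac1{\phi(K)}\sum_{abfg=K}\mu(f)\mu(g)a^{1-u}b^{1-v}f^{1-u-v}.
$$
Moreover $P_K(u,1)=K^{-u}$, and $P_K(u,v)\ll K^{-1/2+\epsilon}$ for $\re u,\re v\ge\frac12$.
\end{lemma}

\begin{proof}
By \eqref{rho}, $\phi(K)\rho(n_1n_2/K)$ is the sum of $t\mu(g)$ over $tg=K$ with $t\mid n_1n_2$. Given $t$, classify $n_1$ by $a=(n_1,t)$. The conditions become $a\mid n_1$, $(t/a)\mid n_2$, and $(n_1/a,t/a)=1$. Detecting the last by M\"obius inversion, we get
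$$
\mathbf 1_{t\mid n_1n_2}=\sum_{abf=t}\mu(f)\,\mathbf 1_{af\mid n_1}\mathbf 1_{bf\mid n_2}.
$$
Summation over $n_1$ and $n_2$ gives the first assertion. When $v=1$, the sum over $b$ and $g$ vanishes unless $bg=1$, leaving
$$
\phi(K)P_K(u,1)=K^{-u}\sum_{af=K}a\mu(f)=K^{-u}\phi(K).
$$
Finally, for $\re u,\re v\ge\frac12$ each of the $O(K^\epsilon)$ summands has modulus at most $\sqrt K$.
\end{proof}

Next we need one value of a Mellin transform. Put
$$
I_{\alpha,\beta}=\frac1{2\pi i}\int_{(1/4)}\Gamma\Big(\frac14+\frac{\alpha+s}2\Big)\Gamma\Big(\frac14+\frac{\beta-s}2\Big)\frac{ds}s .
$$

\begin{lemma}\label{cos}
For $F(x)=V_{\alpha,\beta}(x)\cos2\pi x$ we have $\widetilde F(\frac12+\beta)=\frac12\pi^{-\beta}I_{\alpha,\beta}$. Also $I_{\alpha,\beta}+I_{\beta,\alpha}=\Gamma_{\alpha,\beta}$.
\end{lemma}

\begin{proof}
Insert the integral defining $V$, taken on $\re s=1/4$, and use the classical formula
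$$
\lim_{y\to\infty}\int_0^yx^{z-1}\cos(2\pi x)\,dx=\frac{\pi^{1/2-z}}2\,\frac{\Gamma(z/2)}{\Gamma((1-z)/2)}\qquad(0<\re z<1)
$$
with $z=\frac12+\beta-s$. One integration by parts on $[1,y]$ shows that these truncated integrals are $O(1+|s|)$ uniformly in $y\ge1$, so dominated convergence justifies the interchange. The denominator cancels the factor $\Gamma(\frac14+\frac{s-\beta}2)$ in $V$, and the first assertion follows. For the second, replace $s$ by $-s$ in $I_{\beta,\alpha}$. The two integrals then combine to give the residue at $s=0$.
\end{proof}

\begin{proposition}\label{main}
Uniformly for $\alpha+\beta\ne0$,
$$
\mathcal M_{\alpha,\beta}(h,k)=\sum_{(q,hk)=1}W\Big(\frac qQ\Big)\frac{\phi^*(q)}2\big(I_{\alpha,\beta}Z_{\alpha,\beta}+I_{-\beta,-\alpha}Z_{-\beta,-\alpha}\big)+O\Big(\frac{Q^{3/2+\epsilon}}{\sqrt K}\Big).
$$
\end{proposition}

\begin{proof}
Let $F$ be as in Lemma \ref{cos}. By Mellin inversion and Lemma \ref{series}, the sum over $n$ in \eqref{M} is
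$$
\frac1{2\pi i}\int_{(1)}\widetilde F(s)\Big(\frac{Kq}H\Big)^s\zeta_q(u)\zeta_q(v)P_K(u,v)\,ds,\qquad u=\tfrac12+s+\alpha,\quad v=\tfrac12+s-\beta.
$$
Shift the contour to $\re s=\epsilon$. There $\re u,\re v\ge\frac12$ and $\zeta_q(u)\zeta_q(v)\ll Q^\epsilon(1+|s|)^2$. By \eqref{mellin} the new integral is $O(Q^\epsilon K^{-1/2})$. Since $w(q)q\phi^*(q)/\phi(q)\ll\sqrt Q$, summing over $q$ gives the error term.

We have crossed two simple poles. At $s=\frac12+\beta$ the residue is, by Lemmas \ref{series} and \ref{cos},
$$
\frac{\pi^{-\beta}}2I_{\alpha,\beta}\Big(\frac{Kq}H\Big)^{\frac12+\beta}\zeta_q(1+\alpha+\beta)\frac{\phi(q)}qK^{-1-\alpha-\beta}.
$$
Multiplied by $w(q)q\phi^*(q)/\phi(q)$, this is $\frac12W(q/Q)\phi^*(q)I_{\alpha,\beta}Z_{\alpha,\beta}$. The substitution $(\alpha,\beta)\mapsto(-\beta,-\alpha)$ preserves $w$ and the integrand, and interchanges the poles. So the pole at $s=\frac12-\alpha$ gives the other term.
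\end{proof}

\section{The terms $\mathcal R_{\alpha,\beta}(h,k)$: Working to the smaller modulus}

\noindent This section is devoted to the following estimate.

\begin{proposition}\label{rem}
If $\vartheta<1$ and $\lambda_h\ll h^\epsilon$, then
$$
\sum_{k\le Q^\vartheta}\frac1{\sqrt k}\,\Big|\sum_{h\le Q^\vartheta}\frac{\lambda_h}{\sqrt h}\mathcal R_{\alpha,\beta}(h,k)\Big|\ll Q^{(3+\vartheta)/2+\epsilon}.
$$
\end{proposition}

In \eqref{R} we merge $n$ and $h$ into one variable $m=nh$, with coefficients
$$
b_m=\sum_{\substack{nh=m\\h\le Q^\vartheta}}\sigma(n)\lambda_h\ll m^\epsilon.
$$
The coprimality conditions then read $(c,k)=(d,ck)=(m,c)=(m,d)=1$. We detect the last of them by $\sum_{r\mid(m,d)}\mu(r)$, and replace $m,d$ by $rm,rd$. From \eqref{E1} we see that $E(rm;\ell,rd)=E(m;\ell,d)$ when $(rd,\ell)=1$. Hence the sum over $h$ in the proposition equals
$$
\sum_{\substack{c,r\\(c,k)=(r,ck)=1}}\frac{\mu^2(c)\mu(r)}{\sqrt r}\sum_{(d,ck)=1}\phi(rd)w(crd)\sum_{(m,c)=1}\frac{b_{rm}}{\sqrt m}V\Big(\frac m{ckd}\Big)\re E(m;ck,d).
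$$

Restrict $k$ to a dyadic range $X\le k<2X$, with $1\le X\le Q^\vartheta$, and put
$$
D=\frac Q{cr},\qquad M=\frac{Q^{1+\epsilon}X}r .
$$
The support of $w$ forces $cr\le2Q$ and $D\le d\le2D$. Thus $ckd\le4QX/r$, and by \eqref{Vdecay} the terms with $m>M$ contribute $O(1)$ in all. Also $\re E(m;\ell,d)$ is the average of the two numbers $E(\pm m;\ell,d)$. It is therefore enough to prove, for each choice of sign, that
\begin{equation}\label{goal}
\sum_{cr\le2Q}\frac{\mathcal B(c,r)}{\sqrt{rX}}\ll Q^{3/2+\epsilon}\sqrt X,
\end{equation}
where
\begin{equation}\label{B}
\mathcal B(c,r)=\sum_{X\le k<2X}\Big|\sum_{(d,ck)=1}\phi(rd)w(crd)\sum_{\substack{m\le M\\(m,c)=1}}\frac{b_{rm}}{\sqrt m}V\Big(\frac m{ckd}\Big)E(\pm m;ck,d)\Big|.
\end{equation}

Given $c$, $r$, and $s$ with $\re s=\epsilon$, set
$$
S(\theta)=\sum_{\substack{m\le M\\(m,c)=1}}\frac{b_{rm}}{m^{1/2+s}}\,e(\pm m\theta).
$$
This does not depend on $k$ or $d$. The large sieve inequality \cite[Theorem 7.7]{IK} states that if $\theta_1,\dots,\theta_J$ are spaced at least $\delta$ apart modulo $1$, then for any complex numbers $z_m$,
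$$
\sum_{j\le J}\Big|\sum_{m\le M}z_me(m\theta_j)\Big|^2\le(M+\delta^{-1})\sum_{m\le M}|z_m|^2.
$$
With the Cauchy--Schwarz inequality it gives, uniformly in $s$,
\begin{equation}\label{ls}
\sum_{j\le J}|S(\theta_j)|\ll Q^\epsilon\sqrt{JM}\qquad\text{whenever }\delta\ge\frac1{4M}.
\end{equation}
We apply this to fractions with denominator $ck$ if $D\ge X$, and with denominator $d$ if $D<X$.

\subsection{The range $cr\le Q/X$}
Here we use the even distribution of $d$ in residue classes, in the following form.

\begin{lemma}\label{count}
Let $g$ be supported in $(0,2Q]$, with total variation at most $G$ on $\mathbb R$. For any natural numbers $r$ and $\ell$ there is a number $\kappa$ such that, for every $a$ coprime to $\ell$,
$$
\sum_{d\equiv a\bmod\ell}\frac{\phi(rd)}{rd}g(d)=\kappa+O(G\log Q).
$$
\end{lemma}

\begin{proof}
The left side equals
$$
\frac{\phi(r)}r\sum_{\substack{t\le2Q\\(t,r\ell)=1}}\frac{\mu(t)}t\sum_{\substack{d\equiv a\bmod\ell\\t\mid d}}g(d).
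$$
The inner sum runs over one class modulo $t\ell$, so it is $(t\ell)^{-1}\int g+O(G)$. The leading term does not involve $a$.
\end{proof}

Fix $k$ and write $\ell=ck$. By \eqref{E2}, \eqref{rho}, and Mellin inversion for $F(x)=V(x)e(\pm x)$, the sum over $d$ and $m$ in \eqref{B} is
\begin{equation}\label{sep}
\frac1{2\pi i}\int_{(\epsilon)}\widetilde F(s)\ell^s\sum_{(d,\ell)=1}\phi(rd)w(crd)d^s\Big\{S\Big(-\frac{\overline d}\ell\Big)-\frac1{\phi(\ell)}\ \sideset{}{^*}\sum_{a\bmod\ell}S\Big(\frac a\ell\Big)\Big\}\,ds.
\end{equation}
Split $d$ into classes modulo $\ell$, and apply Lemma \ref{count} to $g(x)=rx^{1+s}w(crx)$, whose total variation is $\ll(1+|s|)Q^{1/2+\epsilon}/c$. The expression in braces depends only on the class of $d$, and its sum over the reduced classes is zero. Therefore $\kappa$ drops out, and the sum over $d$ in \eqref{sep} is
$$
\ll(1+|s|)\frac{Q^{1/2+\epsilon}}c\ \sideset{}{^*}\sum_{a\bmod ck}\Big|S\Big(\frac a{ck}\Big)\Big|.
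$$

Now sum over $k$. There are $O(cX^2)$ reduced fractions $a/(ck)$, and they are distinct modulo $1$. Those with denominators $ck$ and $ck'$ differ by a multiple of $1/(ckk')$, and
$$
ckk'\le4cX^2\le4QX/r\le4M.
$$
So \eqref{ls} applies. Integrating over $s$ with \eqref{mellin}, we obtain
\begin{equation}\label{small}
\frac{\mathcal B(c,r)}{\sqrt{rX}}\ll\frac{Q^{1/2+\epsilon}}{c\sqrt{rX}}\sqrt{cX^2M}\ll\frac{Q^{1+\epsilon}X}{r\sqrt c}.
\end{equation}

\subsection{The range $Q/X<cr\le2Q$}
Now $\frac12\le D<X$, and we need no cancellation in $d$. We use $\phi(rd)w(crd)\ll\sqrt Q/c$, and treat the two terms of \eqref{E1} separately.

In the first term, Mellin inversion for $V$ turns the sum over $m$ into
$$
\frac1{2\pi i}\int_{(\epsilon)}\widetilde V(s)(ckd)^sS\Big(\frac{\overline{ck}}d\Big)\,ds.
$$
For given $d$, the residue $\overline{ck}\bmod d$ takes each value $O(X/D)$ times as $k$ varies. There are $O(D^2)$ reduced fractions $a/d$ with $d\le2D$. They are spaced at least $1/(4D^2)$ apart, and $D^2\le DX\le M$. Hence \eqref{ls} gives
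$$
\sum_{X\le k<2X}\ \sum_{\substack{D\le d\le2D\\(d,ck)=1}}\Big|S\Big(\frac{\overline{ck}}d\Big)\Big|\ll\frac XD\,Q^\epsilon\sqrt{D^2M}=Q^\epsilon X\sqrt M.
$$

The second term is estimated trivially. With $\ell=ck\ge X$, we have by \eqref{rho}
$$
\sum_{m\le M}\frac{|\rho(m/\ell)|}{\sqrt m}\le\frac1{\phi(\ell)}\sum_{t\mid\ell}t\sum_{\substack{m\le M\\t\mid m}}\frac1{\sqrt m}\ll\frac{Q^\epsilon\sqrt M}X.
$$
Summing over the $O(X^2)$ pairs $k,d$ again gives $O(Q^\epsilon X\sqrt M)$. Thus in this range
\begin{equation}\label{large}
\frac{\mathcal B(c,r)}{\sqrt{rX}}\ll\frac{Q^{1/2+\epsilon}}{c\sqrt{rX}}X\sqrt M\ll\frac{Q^{1+\epsilon}X}{cr}.
\end{equation}

By \eqref{small} and \eqref{large}, the left side of \eqref{goal} is
$$
\ll Q^{1+\epsilon}X\Big(\sum_{cr\le Q/X}\frac1{r\sqrt c}+\sum_{cr\le2Q}\frac1{cr}\Big)\ll Q^{1+\epsilon}X\sqrt{Q/X}=Q^{3/2+\epsilon}\sqrt X.
$$
This proves \eqref{goal}, and with it Proposition \ref{rem}.

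\section{Proof of the Theorem}

\noindent For fixed $Q$, each $\mathcal E_{h,k}$ is continuous in the shifts, and all our estimates are uniform in them. We may therefore assume that $\alpha+\beta\ne0$. Call a function of $h$ and $k$ \emph{admissible} if its sum against $\lambda_h\overline{\lambda_k}/\sqrt{hk}$ over $h,k\le Q^\vartheta$ is $O(Q^{(3+\vartheta)/2+\epsilon})$. Since $(3+\vartheta)/2=2-(1-\vartheta)/2$, we must show that $\mathcal E_{h,k}$ is admissible.

In \eqref{dec}, the term $\mathcal R_{\alpha,\beta}(h,k)$ is admissible by Proposition \ref{rem}. So is $\mathcal R_{\beta,\alpha}(k,h)$, by the same proposition with the coefficients $\overline\lambda$. The error term in Proposition \ref{main} is admissible too, as is its counterpart with $h$ and $k$ interchanged, because on writing $g=(h,k)$ we have
$$
\sum_{h,k\le Q^\vartheta}\frac1{\sqrt{hkK}}\le\sum_{g,H,K\le Q^\vartheta}\frac1{gK\sqrt H}\ll Q^{\vartheta/2+\epsilon}.
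$$
Now $Z_{\beta,\alpha}(k,h;q)=Z_{\alpha,\beta}(h,k;q)$, and $I_{\alpha,\beta}+I_{\beta,\alpha}=\Gamma_{\alpha,\beta}$ by Lemma \ref{cos}. The same relations hold for the pair $(-\beta,-\alpha)$. Adding the main terms of $\mathcal M_{\alpha,\beta}(h,k)$ and $\mathcal M_{\beta,\alpha}(k,h)$, we find that $\Delta_{\alpha,\beta}(h,k)$ differs by an admissible amount from
\begin{equation}\label{last}
\sum_{(q,hk)=1}W\Big(\frac qQ\Big)\frac{\phi^*(q)}2\big(\Gamma_{\alpha,\beta}Z_{\alpha,\beta}+\Gamma_{-\beta,-\alpha}Z_{-\beta,-\alpha}\big).
\end{equation}

It remains to replace $\phi^*(q)/2$ by $\phi^\flat(q)$. These differ by $O(1)$, by \eqref{orth} with $a=-1$. The last factor in \eqref{last} is holomorphic for small $\alpha$, since the poles of its two terms at $\alpha=-\beta$ cancel. For any fixed $C>0$, each term is $O(Q^\epsilon)$ on the circle $|\alpha+\beta|=C/\log Q$, so by the maximum principle their sum is $O(Q^\epsilon)$ inside it. The replacement therefore changes \eqref{last} by $O(Q^{1+\epsilon})$. After summation over $h$ and $k$ this is $O(Q^{1+\vartheta+\epsilon})$, which is admissible since $\vartheta<1$. Theorem \ref{thm} follows. \qed

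\end{document}
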